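\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lem}{Lemma}

\begin{document}

\title[Fujii's Average Goldbach Formula]{A Short Proof of the Unconditional Form of Fujii's Average Goldbach Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldston and Suriajaya gave an exact form of Fujii's formula for the average number of Goldbach representations and bounded its error term. We give a short proof of their formula and bounds. Our main step is one application of Plancherel's theorem to a fractional integral. On the Riemann Hypothesis it yields the error $O(N\log^3\!N)$ without Gallagher's lemma, a dyadic dissection, or any result on primes in short intervals.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

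Let $\Lambda$ denote the von Mangoldt function, and put
\[ \psi(x)=\sum_{n\le x}\Lambda(n), \qquad \psi_2(n)=\sum_{m+m'=n}\Lambda(m)\Lambda(m'). \]
Fujii \cite{Fujii} discovered that the average of the Goldbach counting function $\psi_2(n)$ has a second main term, which runs over the nontrivial zeros $\rho=\beta+i\gamma$ of $\zeta(s)$. On the Riemann Hypothesis (RH) his error term was $O((N\log N)^{4/3})$. Bhowmik and Schlage-Puchta \cite{BS} reduced it to $O(N\log^5\!N)$, and Languasco and Zaccagnini \cite{LZ12} saved two more logarithms.

\begin{theorem*}[Languasco--Zaccagnini] On RH,
\begin{equation}\label{LZ} \sum_{n\le N}\psi_2(n)=\frac{N^2}{2}-2\sum_\rho\frac{N^{\rho+1}}{\rho(\rho+1)}+O(N\log^3\!N). \end{equation}
\end{theorem*}

Goldston and Yang \cite{GY} gave a second proof. Goldston and Suriajaya \cite{GS} gave a third, deducing \eqref{LZ} from an unconditional formula and an unconditional bound for its error term. All three proofs cut the unit circle into dyadic arcs and need a mean square estimate on each arc. In \cite{LZ12} this estimate is quoted from Languasco and Perelli \cite{LP}. In \cite{GY,GS} it is obtained from Gallagher's lemma \cite{Gal}, Cram\'er's mean value theorem, and the Saffari--Vaughan bound \cite{SV} for the variance of primes in short intervals. Here we reprove the unconditional results of \cite{GS}, and we derive \eqref{LZ} without any of these tools.

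Throughout, $N\ge2$ is an integer, sums over integers begin at $1$ unless marked otherwise, and zeros are counted with multiplicity. As in \cite{GS}, we write $e(u)=e^{2\pi iu}$ and
\[ \Psi(r,\alpha)=\sum_n\Lambda(n)r^ne(n\alpha),\qquad I(r,\alpha)=\sum_n r^ne(n\alpha),\qquad I_N(r,\alpha)=\sum_{n\le N}r^ne(n\alpha). \]

\begin{Theorem}[Goldston--Suriajaya]\label{thm1} For any $0<r<1$ put
\[ E(N)=\int_0^1(\Psi(r,\alpha)-I(r,\alpha))^2I_N(1/r,-\alpha)\,d\alpha. \]
Then
\[ \sum_{n\le N}\psi_2(n)=\frac{N^2}{2}-2\sum_\rho\frac{N^{\rho+1}}{\rho(\rho+1)}-\Big(2\log2\pi-\frac12\Big)N+2\frac{\zeta'}{\zeta}(-1)-\sum_k\frac{N^{1-2k}}{k(2k-1)}+E(N). \]
In particular, the sum differs from the first two terms on the right by $E(N)+O(N)$.
\end{Theorem}

The identity is easy, and our proof of it is the computation of \cite[Section 3]{GY} and \cite[Lemma 1]{BCSS}. The work lies in estimating $E(N)$. For this we take $r=e^{-1/N}$ and define
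\[ \mathcal E(N)=\int_0^1|\Psi(r,\alpha)-I(r,\alpha)|^2|I_N(1/r,-\alpha)|\,d\alpha,\qquad \mathcal W(N,h)=\int_0^{1/(2h)}|\Psi(r,\alpha)-I(r,\alpha)|^2\,d\alpha, \]
\[ H(x)=\int_0^x(\psi(t)-t)^2\,dt,\qquad J(x,h)=\int_0^x(\psi(t+h)-\psi(t)-h)^2\,dt. \]

\begin{Theorem}\label{thm2} We have
\begin{equation}\label{dyadic} |E(N)|\le\mathcal E(N)\ll\sum_{0\le k<\log_2\!N}\frac{N}{2^k}\,\mathcal W\Big(N,\frac{N}{2^{k+2}}\Big), \end{equation}
and, for $0<h\le N$,
\begin{equation}\label{Wbound} \mathcal W(N,h)\ll\frac1{h^2}\Big(H(h)+\sum_j\frac{J(jN,h)}{2^j}+N\Big). \end{equation}
\end{Theorem}

This is \cite[Theorem 2]{GS} with the term $N^{-2}\sum_j2^{-j}H(jN)$ removed. Most of the original proof is spent stripping the weight $e^{-n/N}$ from short sums by partial summation. That step disappears when Gallagher's argument is carried out with the Laplace transform. For weighted forms of his argument in general, see Coppola and Laporta \cite{CL}.

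Our main simplification is a direct estimate for $\mathcal E(N)$, which does not use Theorem \ref{thm2}. Let $\Theta$ be the supremum of the real parts of the zeros, so that $1/2\le\Theta\le1$.

\begin{Theorem}\label{thm3} With an absolute implied constant, $\mathcal E(N)\ll N^{2\Theta}\log^3\!N$.
\end{Theorem}

The idea is as follows. With $s=1/N-2\pi i\alpha$, the kernel $I_N(1/r,-\alpha)$ is $O(1/|s|)$, and we move this factor inside the square as $s^{-a}$, where $a$ is just above $1/2$. Dividing a Laplace transform by $s^a$ corresponds to an integration of order $a$. Plancherel's theorem therefore evaluates the resulting mean square in closed form, as a double sum over zeros, and it suffices to take absolute values in this sum.

\begin{corollary}\label{cor1} On RH we have $\mathcal E(N)\ll N\log^3\!N$. Hence \eqref{LZ} holds, and so does von Koch's estimate $\psi(N)=N+O(N^{1/2}\log^2\!N)$.
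\end{corollary}

This is \cite[Theorem 4]{GS}. For $1/2<\Theta<1$, Theorem \ref{thm3} also saves two logarithms in the bound for $\mathcal E(N)$ in \cite[Theorem 6]{GS}, which rests on work of Bhowmik, Halupczok, Matsumoto, and Suzuki \cite{BHMS}. A formalized proof of RH was announced by Alp\"oge and Claude in November 2026; see Banks \cite{Banks} for an account. We make no use of it.

The individual ingredients in the proof of Theorem \ref{thm3} are classical. The expansion of $\sum\Lambda(n)e^{-ns}$ over zeros is due to Hardy and Littlewood \cite{HL}, and is also the starting point of \cite{LP}. Laplace transforms of fractional powers are used for Ces\`aro means of $\psi_2(n)$ in \cite{LZ15}, and the same gamma quotients occur in \cite{BKP}. The double sum is bounded as in the usual proof of Cram\'er's theorem \cite[Theorem 13.5]{MV}. What appears to be new is their combination in \eqref{key} below, which replaces all the estimates on arcs.

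Finally, we shorten the proof of the remaining application, \cite[Theorem 5]{GS}. It concerns Montgomery's function
\[ F(x,T)=\sum_{0<\gamma,\gamma'\le T}x^{i(\gamma-\gamma')}\frac{4}{4+(\gamma-\gamma')^2}. \]

\begin{Theorem}[Goldston--Suriajaya]\label{thm4} Assume RH.

{\bf (A)} Suppose that, for each fixed $A>1$, $F(x,T)=o(T\log^2T)$ uniformly in $T\le x\le T^A$. Then $J(x,h)=o(hx\log^2\!x)$ uniformly in $1\le h\le x$. This in turn gives $\mathcal E(N)=o(N\log^3\!N)$ and $\psi(N)=N+o(N^{1/2}\log^2\!N)$.

{\bf (B)} Suppose that $F(x,T)\ll T\log x$ for $2\le T\le x\le T^{\log T}$. Then $J(x,h)\ll hx\log x$ for $x\ge2$ and $1\le h\le x$. This in turn gives $\mathcal E(N)\ll N\log^2\!N$ and $\psi(N)=N+O(N^{1/2}\log^{3/2}\!N)$.
\end{Theorem}

The estimate for $\psi(N)$ in (A) was first proved by Heath-Brown \cite{HB}. Theorem \ref{thm4} is proved in Section \ref{sec3}, which is not needed for the other results.

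\section{Proofs of Theorems \ref{thm1}, \ref{thm2}, and \ref{thm3}, and Corollary \ref{cor1}}

This section uses two textbook facts about $\zeta(s)$. First, the nontrivial zeros satisfy $0<\beta<1$ and $|\gamma|>14$, and by \cite[Theorem 25]{Ing}
\begin{equation}\label{count} \sum_{|\gamma-T|\le1}1\ll\log(|T|+2). \end{equation}
Second, by \cite[Theorem 28]{Ing}, the function $\psi_1(t)=\sum_{n\le t}(t-n)\Lambda(n)$ is given for $t\ge1$ by
\begin{equation}\label{psi1} \psi_1(t)=\frac{t^2}{2}-\sum_\rho\frac{t^{\rho+1}}{\rho(\rho+1)}-t\log2\pi+\frac{\zeta'}{\zeta}(-1)-\sum_k\frac{t^{1-2k}}{2k(2k-1)}. \end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}] Multiplying out the absolutely convergent series and integrating term by term gives
\[ E(N)=\sum_{m+m'\le N}(\Lambda(m)-1)(\Lambda(m')-1)=\sum_{n\le N}\psi_2(n)-2\psi_1(N)+\frac{N(N-1)}2. \]
Now insert \eqref{psi1}.
\end{proof}

For the remaining proofs we put
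\[ s=\frac1N-2\pi i\alpha,\qquad f(s)=\sum_n(\Lambda(n)-1)e^{-ns}=\Psi(e^{-1/N},\alpha)-I(e^{-1/N},\alpha), \]
and give powers of $s$ their principal values. The entire function $(1-e^{-z})/z$ has no zeros in $|z|<2\pi$, so
\begin{equation}\label{elem} |1-e^{-z}|\gg|z|\qquad\text{for}\quad|z|\le4. \end{equation}
If $|\alpha|\le1/2$, then $|s|\le4$ and $I_N(e^{1/N},-\alpha)=(e^{Ns}-1)/(1-e^{-s})\ll1/|s|$. Thus
\begin{equation}\label{start} \mathcal E(N)\ll\int_{-1/2}^{1/2}|f(s)|^2\,\frac{d\alpha}{|s|}. \end{equation}
We note also that $1/|s|\le\min(N,1/|\alpha|)$, whence $\int_{-1/2}^{1/2}d\alpha/|s|\ll\log N$. Lastly, if $g(t)e^{-t/N}$ lies in $L^1\cap L^2(0,\infty)$, then Plancherel's theorem reads
\begin{equation}\label{Planch} \int_{-\infty}^\infty\Big|\int_0^\infty g(t)e^{-st}\,dt\Big|^2d\alpha=\int_0^\infty|g(t)|^2e^{-2t/N}\,dt. \end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}] Given $0\le\alpha\le1/2$, let $k\ge0$ be least with $\alpha\le2^{k+1}/N$. Then $k<\log_2\!N$ and $1/|s|\le N/2^k$. The integrand in \eqref{start} is even, so \eqref{dyadic} follows.

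The function $g(t)=\sum_{t-h<n\le t}(\Lambda(n)-1)$, where $n\ge1$, has Laplace transform $f(s)(1-e^{-hs})/s$. For $0\le\alpha\le1/(2h)$ we have $|hs|\le\sqrt{1+\pi^2}<4$, so \eqref{elem} and \eqref{Planch} give
\[ h^2\,\mathcal W(N,h)\ll\int_0^h g(t)^2\,dt+\int_0^\infty g(t+h)^2e^{-2t/N}\,dt. \]
In the first integral $g(t)=\psi(t)-t+O(1)$, and in the second $g(t+h)=\psi(t+h)-\psi(t)-h+O(1)$. Since $e^{-2t/N}\le2^{1-j}$ for $(j-1)N\le t\le jN$, we obtain \eqref{Wbound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}] Formula \eqref{psi1} holds for all $t>0$ once its last sum is replaced by $O(1/(1+t))$, because the other terms are bounded for $0<t<1$. Multiply it by $s^2e^{-st}$ and integrate over $t>0$. We may do this term by term, since $\sum|\rho|^{-2}<\infty$ and $|t^{\rho+1}|\le t+t^2$. For $|\alpha|\le1/2$ the result is
\[ \sum_n\Lambda(n)e^{-ns}=\frac1s-\sum_\rho\Gamma(\rho)s^{-\rho}+O(\log N), \]
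where the series converges absolutely. In the same range $\sum_ne^{-ns}=1/(e^s-1)=1/s+O(1)$, and so $f(s)=-\sum_\rho\Gamma(\rho)s^{-\rho}+O(\log N)$.

Let $\delta=1/\log N$ and $a=(1+\delta)/2$. For $|s|\le4$ we have $|s|^{-1}\ll|s|^{-2a}$, so \eqref{start} gives
\begin{equation}\label{inside} \mathcal E(N)\ll\int_{-\infty}^\infty\Big|\sum_\rho\Gamma(\rho)s^{-\rho-a}\Big|^2d\alpha+\log^3\!N. \end{equation}
By Fatou's lemma it is enough to bound this integral uniformly when $\rho$ is restricted to a finite set of zeros. Now $\Gamma(\rho)s^{-\rho-a}$ is the Laplace transform of $c_\rho t^{\rho+a-1}$, where $c_\rho=\Gamma(\rho)/\Gamma(\rho+a)$. Since $\beta+a-1>-1/2$, we may apply \eqref{Planch}. Writing $w=\rho+\overline{\rho'}+\delta$, we find that
\begin{equation}\label{key} \begin{split} \int_{-\infty}^\infty\Big|\sum_\rho\Gamma(\rho)s^{-\rho-a}\Big|^2d\alpha&=\int_0^\infty\Big|\sum_\rho c_\rho t^\rho\Big|^2t^{\delta-1}e^{-2t/N}\,dt\\ &=\sum_{\rho,\rho'}c_\rho\overline{c_{\rho'}}\,\Gamma(w)\Big(\frac N2\Big)^w. \end{split} \end{equation}

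Put $u=\operatorname{Re}w$, so that $\delta<u\le2\Theta+\delta$. Both $a$ and $u$ are bounded, and Stirling's formula gives
\[ c_\rho\ll|\gamma|^{-a},\qquad |\Gamma(w)|\le\frac{|\Gamma(w+1)|}{u}\ll\frac{e^{-|\gamma-\gamma'|}}{u}. \]
Moreover $N^u/u\ll N^{2\Theta}$, since this quotient is at most $2eN^{2\Theta}$ if $u\ge1/2$, and at most $N^{1/2}\log N$ otherwise. Using $2|\gamma\gamma'|^{-a}\le|\gamma|^{-2a}+|\gamma'|^{-2a}$, and then \eqref{count} twice, we see that \eqref{key} is
\[ \ll N^{2\Theta}\sum_\rho\frac1{|\gamma|^{1+\delta}}\sum_{\rho'}e^{-|\gamma-\gamma'|}\ll N^{2\Theta}\sum_n\frac{\log^2\!n}{n^{1+\delta}}\ll\frac{N^{2\Theta}}{\delta^3}=N^{2\Theta}\log^3\!N. \]
With \eqref{inside}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}] Take $\Theta=1/2$ in Theorem \ref{thm3}. Then \eqref{LZ} follows from Theorem \ref{thm1}. As in \cite[Theorem 3]{GS}, termwise integration and the Cauchy--Schwarz inequality give, unconditionally,
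\begin{equation}\label{PNT} \psi(N)-N=\int_{-1/2}^{1/2}f(s)I_N(e^{1/N},-\alpha)\,d\alpha\ll\sqrt{\mathcal E(N)\log N}, \end{equation}
and this proves the last assertion.
\end{proof}

\section{Proof of Theorem \ref{thm4}}\label{sec3}

In this section we assume RH. Like \cite{GS}, we use Cram\'er's bound $H(x)\ll x^2$ \cite[Theorem 13.5]{MV} and Montgomery's bound \cite[Lemma 8]{GM}
\begin{equation}\label{Mont} F(X,U)\ll U(X^{-2}\log^2U+\log X)\qquad\text{for}\quad 2\le X\le U. \end{equation}
We also use the explicit formula \cite[Theorem 29]{Ing}, according to which, for nonintegral $t>2$,
\begin{equation}\label{psi0} \psi(t)-t=-\lim_{Z\to\infty}2\operatorname{Re}\sum_{0<\gamma\le Z}\frac{t^\rho}{\rho}+O(1). \end{equation}
The next lemma passes directly from $F$ to $J$, and takes the place of the three lemmas in \cite[Section 3]{GS}. Its proof combines the standard division of the zeros at height $X/h$ with the interpretation of $F$ as a mean square that is used in \cite{HB}.

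\begin{lem}\label{lem1} Let $x\ge2$ and $L\ge\log x$. If $F(X,T)\ll LT$ whenever $2\le T\le X\le x$, then $J(x,h)\ll hxL$ for $1\le h\le x$. The second implied constant depends only on the first.
\end{lem}

\begin{proof} Let $2h\le X\le x$ and $T=X/h$, so that $2\le T\le X$. For all $U\ge T$ we have $F(X,U)\ll LU(U/T)^{1/2}$, by hypothesis if $U\le X$ and by \eqref{Mont} otherwise. Put $S(t,U)=\sum_{0<\gamma\le U}t^{i\gamma}$. Expanding the square shows that $F(X,U)=\int_{-\infty}^\infty|S(Xe^v,U)|^2e^{-2|v|}\,dv$, and hence
\begin{equation}\label{Smean} \int_X^{3X}|S(t,U)|^2\,dt\ll XF(X,U)\ll XLU^{3/2}T^{-1/2}\qquad\text{for}\quad U\ge T. \end{equation}
For $Z>T$, let $P(t)$ and $Q(t)$ be the sums of $t^\rho/\rho$ over $0<\gamma\le T$ and over $T<\gamma\le Z$, respectively. Then
\[ P(t+h)-P(t)=\int_0^h\frac{S(t+v,T)}{\sqrt{t+v}}\,dv,\qquad \frac{Q(t)}{\sqrt t}=\bigg[\frac{S(t,U)}{\frac12+iU}\bigg]_{U=T}^{U=Z}+i\int_T^Z\frac{S(t,U)}{(\frac12+iU)^2}\,dU. \]
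By Minkowski's inequality and \eqref{Smean}, uniformly in $Z$,
\[ \int_X^{2X}|P(t+h)-P(t)|^2\,dt\ll h^2LT=hXL,\qquad \int_X^{3X}|Q(t)|^2\,dt\ll\frac{X^2L}{T}=hXL. \]
Thus \eqref{psi0} and Fatou's lemma give
\[ \int_X^{2X}(\psi(t+h)-\psi(t)-h)^2\,dt\ll hXL. \]
We sum this over those $X=2h,4h,8h,\dots$ that do not exceed $x$. The remaining range $0\le t\le2h$ contributes $\ll H(3h)\ll h^2\ll hxL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}] By \eqref{count} we always have the trivial bound $F(X,T)\ll T\log^2T$ for $T\ge2$. In case (A), fix $0<\eta<1$. For large $x$, Lemma \ref{lem1} applies with $L=\eta^2\log^2\!x$ and an absolute constant: use the trivial bound when $T\le x^\eta$, and the hypothesis with $A=1/\eta$ otherwise. In case (B) it applies with $L=\log x$: use the trivial bound when $X>T^{\log T}$, and the hypothesis otherwise. This proves both estimates for $J(x,h)$.

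Inserting these estimates and Cram\'er's bound into \eqref{Wbound}, we find that $h\mathcal W(N,h)$ is $o(N\log^2\!N)$ in case (A) and $O(N\log N)$ in case (B), uniformly for $1\le h\le N$. The same holds for $1/4\le h\le1$, where $\mathcal W(N,h)\le4\mathcal W(N,1)$ because $|f(s)|$ is even and has period $1$ in $\alpha$. The sum in \eqref{dyadic} has $O(\log N)$ terms, which gives the estimates for $\mathcal E(N)$. Those for $\psi(N)$ then follow from \eqref{PNT}.
\end{proof}

\end{document}
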